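\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Log canonical thresholds on spherical varieties]{Log canonical thresholds and the alpha invariant of spherical varieties}
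\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Tian's alpha invariant, with no invariance imposed on the metrics, for every big line bundle on a projective $\Q$-Gorenstein spherical variety. It is always computed by a Borel-stable prime divisor of the variety itself, so it can be read off the moment polytope. The proof rests on a combinatorial criterion for a Borel-stable pair to be klt or log canonical, which answers a question of Pasquier. We also obtain the log canonical threshold of an invariant singular metric with respect to any Borel-stable klt pair.
\end{abstract}

\maketitle

\section*{Introduction}

Delcroix \cite{Del17} computed the log canonical thresholds of bi-invariant singular metrics on a smooth Fano compactification of a reductive group, and deduced the alpha invariant relative to these metrics. Our main purpose is to remove the invariance assumption from the second result, that is, to compute the ordinary alpha invariant. We do so for all $\Q$-Gorenstein projective spherical varieties, with no smoothness or Fano assumption.

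Let $G$ be a connected complex reductive group, $B$ a Borel subgroup, $K$ a maximal compact subgroup, and $X$ a spherical $G$-variety. The most singular members of a complete linear system on $X$ can be taken $B$-stable. There are only finitely many $B$-stable prime divisors. However, no $G$-equivariant modification improves their singularities inside the open $G$-orbit, and $G$-invariant valuations do not suffice to compute their thresholds.

We handle this with an operation on $B$-stable $\R$-divisors $\Delta=\sum \Delta_D D$. Call a simple root $\beta$ of $G$ \emph{double} if $\beta$ or $2\beta$ is a spherical root of $X$. The corresponding minimal parabolic subgroup then moves two $B$-stable prime divisors $D_\beta^+$ and $D_\beta^-$, which coincide in the second case, and $X$ carries a rational $B$-eigenfunction $f_{2\beta}$ of weight $2\beta$. If $d=\Delta_{D_\beta^+}+\Delta_{D_\beta^-}>1$, we call
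\[
\Delta\longmapsto \Delta-\frac{d-1}{2}\dv(f_{2\beta})
\]
a \emph{descent}. The \emph{descendants} of $\Delta$ are $\Delta$ itself and the divisors obtained from it by successive descents. They are finite in number, and exactly one of them, denoted $\Delta^\flat$, admits no further descent.

If $X$ is projective and $L$ is a linearized line bundle, the points $\lambda$ of the moment polytope $P^+$ parametrize the effective $B$-stable $\R$-divisors $E_\lambda$ in the class of $L$. We write $A_{X,\Delta}$ for the log discrepancy and $\cV$ for the set of $G$-invariant divisorial valuations.

\begin{thma}
Let $X$ be a spherical variety and $\Delta$ a $B$-stable $\R$-divisor, not necessarily effective, such that $K_X+\Delta$ is $\R$-Cartier.
\begin{enumerate}
\item The pair $(X,\Delta)$ is klt (resp.\ log canonical) if and only if all coefficients of all descendants of $\Delta$ are $<1$ (resp.\ $\leq 1$).
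\item Suppose that $X$ is projective and $(X,\Delta)$ is klt. Let $h$ be a $K$-invariant singular metric with non-negative curvature on a linearized line bundle $L$, with Newton body $N(h)\subset P^+$. Then
\[
\lct(X,\Delta;h)=\inf_{v\in\cV}\ \frac{A_{X,\Delta^\flat}(v)}{\min_{\lambda\in N(h)}v(E_\lambda)}.
\]
\end{enumerate}
\end{thma}

Part (1) amounts to an explicit finite list of affine inequalities on $\Delta$, so it gives the threshold of every $B$-stable divisor (Corollary~\ref{lctdiv}). When $X$ is a smooth Fano group compactification and $\Delta=0$, part (2) is \cite[Theorem A]{Del17}. For $G$-stable $\Delta$, part (2) follows from standard valuative methods. Its new feature is that a boundary which is only $B$-stable is accounted for by passing to $\Delta^\flat$.

The threshold of an individual divisor $E_\lambda$ is often not computed by any prime divisor of $X$. This complication disappears when one minimizes over $\lambda$.

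\begin{thmb}
Let $X$ be a projective $\Q$-Gorenstein spherical variety and $L$ a big line bundle on $X$. Then the infimum of the log canonical thresholds of all singular metrics with non-negative curvature on $L$ is
\[
\alpha(X,L)=\min_{D}\frac{1}{\tau_D},\qquad \tau_D=\max_{\lambda\in P^+}\ord_D(E_\lambda),
\]
where $D$ runs over the $B$-stable prime divisors of $X$.
\end{thmb}

Theorem~\ref{alphapair} gives a formula for all effective $B$-stable klt pairs. For a group compactification, Theorem B says that $\alpha(X,L)$ is the smaller of two numbers: the equivariant invariant studied in \cite{Del17}, and the inverse of the largest value of a simple coroot on $P^+$. The theorem does not extend to varieties whose general Borel orbits have codimension one (Remark~\ref{sharp}).

Delcroix's results have been extended before, within the equivariant setting. Li and Zhu \cite{LZ18} removed the Fano assumption. Golota \cite{Gol20} studied equivariant thresholds through invariant valuations, and Yin \cite{Yin24} computed the $G$-equivariant alpha invariant of polarized $\Q$-Gorenstein spherical varieties. The ordinary alpha invariant was known for toric varieties \cite{CS08,Del15,Amb16,BJ20}, where it equals the equivariant one, and for flag varieties \cite{Hwa07,Pas16,Smi17}.

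Concerning $B$-stable pairs, Alexeev and Brion \cite[Theorem 5.3]{AB04} proved a log canonicity statement in which the colors are first moved to general position. Pasquier \cite{Pas16} proved that an effective $B$-stable pair on a horospherical variety is klt if and only if $\lfloor\Delta\rfloor=0$, which yields Theorem B for these varieties. He asked whether this criterion extends to spherical varieties \cite[end of Section 5]{Pas17}. We show that on a complete $\Q$-factorial spherical variety it holds exactly when there is no double root (Corollary~\ref{pasq}). Theorem A(1) is its replacement in general.

Our method is to average the singular volume form of $(X,\Delta)$ over $K$, one subgroup $\mathrm{SU}_2$ at a time. Such reductions to rank one are classical for spherical functions, where they go back to Gindikin and Karpelevich. The invariance under descents is an analogue of the functional equations used in the $p$-adic setting by Sakellaridis \cite{Sak13}, whose formulas also involve Weyl translates of colors. On flag varieties, Smirnov \cite{Smi17} used a related reduction through Hwang's product theorem.

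\section{Spherical varieties}

\subsection{Definition and examples}

After passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected semisimple group. Every line bundle on a normal $G$-variety can then be linearized. We choose a maximal torus $T\subset B$ such that $K\cap T$ is a maximal torus of $K$. Let $S$ be the set of simple roots. Each $\beta\in S$ gives a minimal parabolic subgroup $P_\beta\supset B$, a subgroup $G_\beta\simeq\mathrm{SL}_2$ of $P_\beta$, and a subgroup $K_\beta=K\cap G_\beta\simeq \mathrm{SU}_2$.

\begin{defn}
A normal $G$-variety $X$ is \emph{spherical} if it contains an open $B$-orbit.
\end{defn}

Our general reference is \cite{Tim11}. We assume $\dim X>0$. We write $\Omega$ for the open $G$-orbit and $\Omega^\circ$ for the open $B$-orbit. The set $\cB(X)$ of $B$-stable prime divisors is finite, and their union is $X\setminus\Omega^\circ$. Those which meet $\Omega$ are the \emph{colors}, and the others are $G$-stable. The colors are the same on all equivariant birational models.

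Let $M$ be the lattice of weights of rational $B$-eigenfunctions. The eigenfunction $f_\chi$ of weight $\chi\in M$ is unique up to a scalar, and $\chi\mapsto\dv(f_\chi)$ extends to a linear map
\[
\dv\colon M_\R\longrightarrow \R^{\cB(X)}.
\]

A spherical variety is \emph{toroidal} if no color contains a $G$-orbit. We will use the following two standard results.

\begin{prop}[{\cite[Section 29]{Tim11}, \cite[Section 3]{Pas17}}]\label{resol}
There is a proper birational $G$-morphism $\pi\colon Y\to X$ with $Y$ smooth and toroidal, and with $Y$ projective if $X$ is. The $G$-stable prime divisors of a smooth toroidal variety have simple normal crossings.
\end{prop}

We call such a $Y$ a \emph{toroidal resolution}. The elements of $\cV$ are the valuations $\ord_D$, where $D$ is a $G$-stable prime divisor on a toroidal resolution.

\begin{prop}[{\cite[Section 4]{Bri97}}]\label{canon}
A spherical variety $X$ has an anticanonical divisor $\sum_{D\in\cB(X)}m_DD$, where $m_D\geq1$ for all $D$ and $m_D=1$ if $D$ is $G$-stable.
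\end{prop}

Let $Y$ be a toroidal resolution. For $D\in\cB(Y)$, fix a linearization of $\cO_Y(D)$. The canonical section $\sigma_D$ is a $B$-eigenvector, and we let $n_{D,\beta}\in\mathbb{Z}_{\geq0}$ be the value of its weight on the simple coroot $\beta^\vee$. It vanishes exactly when $D$ is $P_\beta$-stable. For a $B$-stable $\R$-divisor $\Delta$ on $X$ or on $Y$, put
\[
d_\beta(\Delta)=\sum_{D\text{ color}}n_{D,\beta}\,\Delta_D.
\]
A nowhere vanishing section of a linearized line bundle on $\Omega$ is a $G$-eigenvector. Hence $n_{D,\beta}$ does not depend on the choices made, and
\begin{equation}\label{weight}
d_\beta(\dv s)=\langle\chi,\beta^\vee\rangle
\end{equation}
for every rational $B$-eigensection $s$ of weight $\chi$ of a linearized line bundle.

The next statement is part of Luna's description of colors.

\begin{prop}[{\cite{Lun97}, see also \cite[Section 30]{Tim11} and \cite[Section 2]{Kno14}}]\label{luna}
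For every $\beta\in S$ we have $\sum_D n_{D,\beta}\leq2$, with equality if and only if $\beta$ or $2\beta$ is a spherical root. In the first case two colors have $n_{D,\beta}=1$. In the second case one color has $n_{D,\beta}=2$.
\end{prop}

Let $S_2\subset S$ be the set of double roots, that is, of those for which equality holds. For $\beta\in S_2$ we denote these colors by $D_\beta^+$ and $D_\beta^-$, with $D_\beta^+=D_\beta^-$ in the second case. Thus
\[
d_\beta(\Delta)=\Delta_{D_\beta^+}+\Delta_{D_\beta^-}\qquad(\beta\in S_2).
\]
For $\beta\notin S_2$, the number $d_\beta(\Delta)$ is either zero or a single coefficient of $\Delta$.

\begin{exa}\label{group}
A normal bi-equivariant compactification of a connected reductive group $G_0$ is spherical under $G_0\times G_0$. Its colors $D_i$ are the closures of the Bruhat cells of codimension one, and are indexed by the simple roots $\beta_i$ of $G_0$. The color $D_i$ is defined by a matrix coefficient of the $i$-th fundamental representation. So $n_{D_i,\beta}$ equals $1$ for the two copies of $\beta_i$ and $0$ for the other simple roots. There is no double root.
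\end{exa}

\subsection{The polytope of a line bundle}

Suppose that $X$ is projective and let $L$ be a linearized line bundle. Choose a rational $B$-eigensection $s_0$ of $L$, of weight $\chi_0$. For $\lambda\in\chi_0+M_\R$ put
\[
E_\lambda=\dv(s_0)+\dv(\lambda-\chi_0),\qquad P^+=\{\lambda\ ;\ E_\lambda\geq0\}.
\]
Each $E_\lambda$ is $\R$-Cartier. Since $X$ is complete, $\dv\chi\geq0$ forces $\chi=0$. So $P^+$ is a rational polytope, the \emph{moment polytope} of $L$. Every $B$-stable member of $|mL|$ has the form $mE_\lambda$ with $\lambda\in P^+$, and every rational point of $P^+$ arises in this way for some $m$.

\section{Descents}

We now define an action of part of the Weyl group on $B$-stable divisors, and translate the condition of Theorem A(1) into affine inequalities.

\subsection{The divisor of a double root}

Let $Y$ be a toroidal resolution and $\beta\in S$. Identify $G_\beta$ with $\mathrm{SL}_2$ so that $K_\beta=\mathrm{SU}_2$ and $B\cap G_\beta$ fixes the line through $e=(1,0)\in\CC^2$. The $G_\beta$-module generated by $\sigma_D$ is $\mathrm{Sym}^n\CC^2$ with $n=n_{D,\beta}$, and $\sigma_D$ corresponds to $e^n$. Hence for each $x\in Y$ there is a binary form $q_{D,x}$ of degree $n_{D,\beta}$, with values in the fiber of $\cO_Y(D)$ at $x$, such that
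\begin{equation}\label{binary}
g^{-1}\cdot\sigma_D(gx)=q_{D,x}(g^{-1}e)\qquad(g\in G_\beta).
\end{equation}

Suppose that $\beta$ is double, and let $C_\beta$ be the reduced divisor $D_\beta^+\cup D_\beta^-$. The product of the $q_{D,x}$ over the components of $C_\beta$ is a quadratic form
\[
Q_x(z)=u_0(x)z_1^2+2u_1(x)z_1z_2+u_2(x)z_2^2 .
\]
Here $u_0$ is the canonical section of $\cO_Y(C_\beta)$. If $\omega$ is its weight, then $u_0,u_1,u_2$ have weights $\omega,\omega-\beta,\omega-2\beta$ and span the simple $P_\beta$-module generated by $u_0$. Put $\delta_\beta=u_1^2-u_0u_2$.

\begin{lem}\label{disc}
The section $\delta_\beta$ is non-zero, and the effective divisor $R_\beta=\frac12\dv(\delta_\beta)$ is $P_\beta$-stable. Moreover $2\beta\in M$, and on $Y$ we have
\[
\dv\beta=C_\beta-R_\beta .
\]
\end{lem}

\begin{proof}
Suppose that $u_1^2=u_0u_2$. Since $\dv u_0$ is reduced, $u_1=fu_0$ for a regular function $f$, and then $u_2=f^2u_0$. So $C_\beta$ is the common zero set of a $P_\beta$-module of sections. As $P_\beta$ is connected, it stabilizes the components of $C_\beta$, a contradiction.

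The discriminant $\delta_\beta$ is fixed by $G_\beta$. It is also fixed by the unipotent radical of $P_\beta$, which fixes each $u_i$. It is therefore a $P_\beta$-eigenvector of weight $2\omega-2\beta$. It follows that $R_\beta$ is $P_\beta$-stable and that $u_0^2/\delta_\beta$ is a $B$-eigenfunction of weight $2\beta$.
\end{proof}

Pushing forward gives the same decomposition of $\dv\beta$ on $X$. Note that $C_\beta$ and $R_\beta$ have no common component.

\subsection{Reflections of divisors}

For $\beta\in S_2$ and $\Delta\in\R^{\cB(X)}$ put
\[
s_\beta\cdot\Delta=\Delta+(1-d_\beta(\Delta))\dv\beta .
\]
This is a descent when $d_\beta(\Delta)>1$. By Lemma~\ref{disc}, a descent has the following effect on coefficients:
\begin{equation}\label{effect}
(s_\beta\cdot\Delta)_{D_\beta^\pm}=1-\Delta_{D_\beta^\mp},\qquad (s_\beta\cdot\Delta)_D\geq\Delta_D\quad\text{for }D\neq D_\beta^\pm .
\end{equation}

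Let $\Phi_2$ be the root system with basis $S_2$, and $W_2$ its Weyl group. Define $\xi(\Delta)$ in the span of $S_2$ by
\[
\langle\xi(\Delta),\beta^\vee\rangle=d_\beta(\Delta)-1\qquad(\beta\in S_2).
\]
By \eqref{weight}, we have $\xi(\Delta+\dv\chi)=\xi(\Delta)+\chi$ for $\chi$ in this span. So the formula
\[
w\cdot\Delta=\Delta+\dv\bigl(w\xi(\Delta)-\xi(\Delta)\bigr)
\]
defines an affine action of $W_2$ which extends the maps above, and $\xi(w\cdot\Delta)=w\xi(\Delta)$.

A descent lowers by one the number of positive roots $\gamma\in\Phi_2$ with $\langle\xi,\gamma^\vee\rangle>0$. The orbit $W_2\,\xi(\Delta)$ has a unique antidominant element. Hence every maximal sequence of descents is finite and ends at the same divisor $\Delta^\flat$. It is the unique element of $W_2\cdot\Delta$ with $d_\beta\leq1$ for all $\beta\in S_2$.

\subsection{A finite set of inequalities}

For an affine function $\theta$ on $\R^{\cB(X)}$, write $\theta=\theta(0)-\ell_\theta$ with $\ell_\theta$ linear. Then
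\begin{equation}\label{raise}
\theta(s_\beta\cdot\Delta)=\theta(\Delta)+m\,(1-d_\beta(\Delta)),\qquad\text{where } m=-\ell_\theta(\dv\beta).
\end{equation}

\begin{defn}
Let $\Theta(X)$ be the smallest set of affine functions such that:
\begin{itemize}
\item it contains $\Delta\mapsto1-\Delta_D$ for each $D\in\cB(X)$;
\item if $\theta\in\Theta(X)$, $\beta\in S_2$ and $\ell_\theta(\dv\beta)<0$, then $\theta\circ s_\beta\in\Theta(X)$.
\end{itemize}
\end{defn}

This set is finite because $W_2$ is. By \eqref{raise}, every $\theta\in\Theta(X)$ is rational, $\theta(0)\geq1$, and $\ell_\theta$ has non-negative coefficients.

\begin{lem}\label{comb}
All coefficients of all descendants of $\Delta$ are $<1$ (resp.\ $\leq1$) if and only if $\theta(\Delta)>0$ (resp.\ $\geq0$) for all $\theta\in\Theta(X)$.
\end{lem}

\begin{proof}
We treat the strict inequalities; the other case is identical.

Suppose that all of $\Theta(X)$ is positive at $\Delta$, and that $d_\beta(\Delta)>1$. Let $\theta\in\Theta(X)$ and let $m$ be as in \eqref{raise}. If $m>0$, then $\theta(s_\beta\cdot\Delta)>0$ because $\theta\circ s_\beta\in\Theta(X)$. If $m\leq0$, then $\theta(s_\beta\cdot\Delta)\geq\theta(\Delta)>0$. So the hypothesis passes to all descendants, and their coefficients are $<1$.

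Conversely, suppose that the descendants have coefficients $<1$. We show by induction on the construction of $\Theta(X)$ that its elements are positive at all descendants $\Gamma$. This holds for the initial functions. Assume it for $\theta$, and let $\beta\in S_2$ be such that $m>0$. If $d_\beta(\Gamma)>1$, then $s_\beta\cdot\Gamma$ is a descendant, so $\theta(s_\beta\cdot\Gamma)>0$. Otherwise \eqref{raise} gives $\theta(s_\beta\cdot\Gamma)\geq\theta(\Gamma)>0$.
\end{proof}

\begin{exa}\label{sym}
Let $\mathrm{GL}_n$ act on symmetric $n\times n$ matrices. The $B$-stable prime divisors $D_1,\dots,D_n$ are defined by the leading principal minors. All simple roots $\beta_1,\dots,\beta_{n-1}$ are double. For $\Delta=\sum a_iD_i$ we have $d_{\beta_k}(\Delta)=2a_k$, and $\dv\beta_k=D_k-\frac12(D_{k-1}+D_{k+1})$ with $D_0=0$. So $\Theta(X)$ consists of the functions
\[
\frac{j-i+2}{2}-(a_i+\dots+a_j),\qquad 1\leq i\leq j\leq n .
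\]
\end{exa}

\section{Averages over the compact group}

In this section $Y$ is a smooth toroidal variety. Fix a smooth $K$-invariant hermitian metric on $\cO_Y(D)$ for each $D\in\cB(Y)$. For a $B$-stable $\R$-divisor $\Delta$, put
\[
F_\Delta=\prod_D|\sigma_D|^{-2\Delta_D},\qquad \overline F_\Delta(x)=\int_KF_\Delta(kx)\,dk .
\]
All Haar measures have mass one. Since $K$ is connected and Zariski dense in $G$, for $x\in\Omega$ we have $kx\in\Omega^\circ$ for almost all $k$. So $\overline F_\Delta$ is defined on $\Omega$, with values in $(0,\infty]$. The manifold $Y$ has a $K$-invariant volume form and is exhausted by $K$-stable compact sets. By Fubini's theorem, $F_\Delta$ is locally integrable on $Y$ if and only if $\overline F_\Delta$ is.

For functions defined on a subset of $Y$, we write $F\asymp F'$ if each is bounded by a constant multiple of the other, uniformly on compact subsets of $Y$.

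\subsection{Invariance under descents}

\begin{lem}\label{sphere}
Let $0<a,b<1$ with $a+b>1$. For independent linear forms $l,l'$ on $\CC^2$, the ratio of
\[
\int_{S^3}|l|^{-2a}|l'|^{-2b}\qquad\text{and}\qquad|l\wedge l'|^{-2(a+b-1)}\int_{S^3}|l|^{-2(1-b)}|l'|^{-2(1-a)}
\]
lies between two positive constants that depend only on $a$ and $b$.
\end{lem}

\begin{proof}
The two expressions have the same homogeneity in $l$ and in $l'$, so we may assume $\|l\|=\|l'\|=1$. Then $|l|$ and $|l'|$ are the chordal distances on $\PP^1$ to two points $p$ and $p'$, which are at distance $t=|l\wedge l'|$ from each other. A disc of radius $r\leq1$ has normalized area $r^2$.

In the first integral, the discs of radius $t/2$ around $p$ and $p'$ each contribute a quantity comparable to $t^{2-2a-2b}$. Outside these discs $|l|/|l'|\in[1/3,3]$, so the rest is at most a constant times $\int_{t/2}^1r^{1-2a-2b}dr$. As $a+b>1$, the first integral is comparable to $t^{2-2a-2b}$.

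The exponents $1-b$ and $1-a$ are positive with sum less than $1$. The same decomposition shows that the second integral is bounded above. It is bounded below because its integrand is at least $1$.
\end{proof}

\begin{prop}\label{reflect}
Let $\beta\in S_2$. If $d_\beta(\Delta)>1$ and $\Delta_{D_\beta^\pm}<1$, then $\overline F_\Delta\asymp\overline F_{s_\beta\cdot\Delta}$.
\end{prop}

\begin{proof}
Put $a=\Delta_{D_\beta^+}$ and $b=\Delta_{D_\beta^-}$. These satisfy the hypotheses of Lemma~\ref{sphere}. Let $\Delta'$ be the part of $\Delta$ supported on $P_\beta$-stable divisors. The function $F_{\Delta'}$ is $K_\beta$-invariant. The corresponding part of $s_\beta\cdot\Delta$ is $\Delta'+(a+b-1)R_\beta$.

Let $x\in\Omega^\circ$, and identify the fibers at $x$ isometrically with $\CC$. Factor $Q_x=ll'$, taking $l=q_{D_\beta^+,x}$ and $l'=q_{D_\beta^-,x}$ if the two colors are distinct. Then $|l\wedge l'|^2=4|\delta_\beta(x)|\neq0$. By \eqref{binary} and \eqref{effect},
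\begin{align*}
\int_{K_\beta}F_\Delta(kx)\,dk&=F_{\Delta'}(x)\int_{S^3}|l|^{-2a}|l'|^{-2b},\\
\int_{K_\beta}F_{s_\beta\cdot\Delta}(kx)\,dk&=F_{\Delta'}(x)\,F_{R_\beta}(x)^{a+b-1}\int_{S^3}|l|^{-2(1-b)}|l'|^{-2(1-a)},
\end{align*}
where $S^3$ carries its invariant probability measure. Since $\dv\delta_\beta=2R_\beta$, we have $F_{R_\beta}\asymp|\delta_\beta|^{-1}$. By Lemma~\ref{sphere} the two left-hand sides are comparable, uniformly on compact subsets of $Y$. Averaging over $K$ gives the result.
\end{proof}

\subsection{Divisors with no descent}

\begin{prop}\label{bounded}
Let $\Gamma$ be a real combination of colors with all coefficients $<1$, such that $d_\beta(\Gamma)<1$ for all $\beta\in S_2$. Then $\overline F_\Gamma\asymp1$.
\end{prop}

We use an elementary fact on compact groups. Let $\mu$ be the convolution, in some order, of the Haar measures of $K\cap T$ and of the $K_\beta$, $\beta\in S$.

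\begin{lem}\label{conv}
There exist $N\geq1$ and $\varepsilon>0$ such that $\mu^{*N}\geq\varepsilon\,dk$.
\end{lem}

\begin{proof}
These connected subgroups generate $K$, because their Lie algebras generate that of $K$. Let $\Pi$ be their direct product. Then $K$ is the union over $j$ of the images of the multiplication maps $\Pi^j\to K$. By Sard's theorem one of these maps is a submersion at some point. So some $\mu^{*j}$ dominates a positive multiple of $\mathbf 1_U\,dk$, where $U=gV$ for some $g\in K$ and some conjugation-invariant open neighborhood $V$ of the identity. As $K$ is compact and connected, $U^i=g^iV^i=K$ for some $i\geq2$. The function $\mathbf 1_U^{*i}$ is then continuous and positive on $K$, and we take $N=ij$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $y\in Y$. The set $Ky$ is Zariski dense in $Gy$, which is irreducible and lies in no color. So there is $k_0\in K$ such that $k_0y$ lies in no color. For $(k,x)$ near $(k_0,y)$, the value $F_\Gamma(kx)$ stays between two positive constants. This gives a positive lower bound for $\overline F_\Gamma$ near $y$.

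For the upper bound we may replace the negative coefficients of $\Gamma$ by zero. This preserves the hypotheses: if one of the two terms of $d_\beta(\Gamma)$ is replaced by zero, the new sum is $<1$. Now $\Gamma$ is effective, $F_\Gamma$ is a function $Y\to(0,\infty]$, and $d_\beta(\Gamma)<1$ for all $\beta\in S$ by Proposition~\ref{luna}. We claim that
\begin{equation}\label{harnack}
\int_{K_\beta}F_\Gamma(kx)\,dk\leq\frac{F_\Gamma(x)}{1-d_\beta(\Gamma)}\qquad(\beta\in S,\ x\in Y).
\end{equation}
We may assume that $F_\Gamma(x)<\infty$. By \eqref{binary}, for $k\in K_\beta$ we have
\[
F_\Gamma(kx)=c\prod_i|l_i(k^{-1}e)|^{-2a_i},
\]
where the $l_i$ are linear forms of norm one, and the $a_i$ are positive with sum $d=d_\beta(\Gamma)$. Taking $k=1$ shows that $c\leq F_\Gamma(x)$. Since $\int_{S^3}|l_i|^{-2d}=1/(1-d)$, H\"older's inequality gives \eqref{harnack}.

The function $F_\Gamma$ is also $K\cap T$-invariant. Iterating \eqref{harnack}, we find a constant $C$ such that $\int F_\Gamma(kx)\,d\mu^{*N}(k)\leq CF_\Gamma(x)$ for all $x$. By Lemma~\ref{conv}, $\overline F_\Gamma\leq C\varepsilon^{-1}F_\Gamma$. As $\overline F_\Gamma$ is $K$-invariant, it follows that $\overline F_\Gamma(x)\leq C\varepsilon^{-1}F_\Gamma(k_0x)$, which is bounded for $x$ near $y$.
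\end{proof}

\section{Log canonical thresholds}

We first apply these estimates to $B$-stable pairs, and then pass to singular metrics by approximation. Throughout, $a/0=\infty$ and $\inf\emptyset=\infty$.

\subsection{Borel-stable pairs}

Let $K_X+\Delta$ be $\R$-Cartier. For a resolution $\pi\colon Y\to X$, define $\Delta_Y$ by $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, where $\pi_*K_Y=K_X$. The log discrepancy of a prime divisor $D\subset Y$ is $A_{X,\Delta}(\ord_D)=1-(\Delta_Y)_D$. The pair is \emph{klt} (resp.\ \emph{log canonical}) if all log discrepancies, on all resolutions, are positive (resp.\ non-negative). We do not require $\Delta\geq0$ here. By the change of variables formula on a log resolution, a $B$-stable pair $(Y,\Delta)$ with $Y$ smooth and toroidal is klt if and only if $F_\Delta$ is locally integrable.

\begin{proof}[Proof of Theorem A(1)]
\emph{Step 1: the klt criterion on a smooth toroidal variety $Y$.} Suppose that $(Y,\Delta)$ is klt. Then the coefficients of $\Delta$ are $<1$, and Proposition~\ref{reflect} shows that any descent of $\Delta$ is again klt. By induction all descendants have coefficients $<1$.

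Conversely, suppose that all descendants have coefficients $<1$. By Lemma~\ref{comb} this is an open condition on $\Delta$. It suffices to prove that a larger divisor is klt. Adding a small positive multiple of the sum of the colors, we may thus assume that $\xi(\Delta)$ is orthogonal to no root of $\Phi_2$. Then $d_\beta(\Delta^\flat)<1$ for all $\beta\in S_2$. Write $\Delta^\flat=\Gamma+\Gamma'$, where $\Gamma$ is supported on colors and $\Gamma'$ is $G$-stable. Propositions~\ref{reflect} and~\ref{bounded} give
\[
\overline F_\Delta\asymp\overline F_{\Delta^\flat}=\overline F_\Gamma\,F_{\Gamma'}\asymp F_{\Gamma'} .
\]
The last function is locally integrable, since $\Gamma'$ has simple normal crossings and coefficients $<1$.

\emph{Step 2: the log canonical criterion on $Y$.} The pair $(Y,\Delta)$ is log canonical if and only if $(Y,t\Delta)$ is klt for all $0<t<1$. By Step 1 and Lemma~\ref{comb}, this means that $\theta(t\Delta)>0$ for all such $t$ and all $\theta\in\Theta(Y)$. As $\theta(0)>0$, it is equivalent to $\theta(\Delta)\geq0$ for all $\theta$. Lemma~\ref{comb} concludes.

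\emph{Step 3: the general case.} Let $\pi\colon Y\to X$ be a toroidal resolution. We have $(\Delta+\dv\chi)_Y=\Delta_Y+\dv\chi$ and $d_\beta(\Delta_Y)=d_\beta(\Delta)$. So the descendants of $\Delta_Y$ are the divisors $\Gamma_Y$, for $\Gamma$ a descendant of $\Delta$. It remains to show that if $\Gamma$ has coefficients $\leq1$ (resp.\ $<1$), then so does $\Gamma_Y$.

Let $Z$ be the anticanonical divisor of $Y$ given by Proposition~\ref{canon}. Then
\[
Z-\Gamma_Y=\pi^*(\pi_*Z-\Gamma).
\]
An exceptional divisor $D$ of $\pi$ is $G$-stable, so its coefficient on the left is $1-(\Gamma_Y)_D$. If $\Gamma$ has coefficients $\leq1$, the $\R$-Cartier divisor $\pi_*Z-\Gamma$ is effective, and this coefficient is non-negative. If $\Gamma$ has coefficients $<1$, then moreover the support of $\pi_*Z-\Gamma$ is $X\setminus\Omega^\circ$. This set contains $\pi(D)$, so the coefficient is positive.
\end{proof}

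Together with Lemma~\ref{comb}, this gives the thresholds of $B$-stable divisors.

\begin{cor}\label{lctdiv}
Let $(X,\Delta)$ be a $B$-stable klt pair and $E$ an effective $B$-stable $\R$-Cartier divisor. Then
\[
\lct(X,\Delta;E)=\min_{\theta\in\Theta(X)}\frac{\theta(\Delta)}{\ell_\theta(E)}.
\]
\end{cor}

We can also answer Pasquier's question.

\begin{cor}\label{pasq}
If $X$ has no double root, an effective $B$-stable pair $(X,\Delta)$ is klt if and only if $\lfloor\Delta\rfloor=0$. If $X$ is complete, $\Q$-factorial and has a double root, this equivalence fails.
\end{cor}

\begin{proof}
Without double roots there are no descents, which proves the first claim. For the second, let $\beta\in S_2$. The function $f_{2\beta}$ is not constant, so $R_\beta$ has a component $D$ on $X$, with coefficient $r>0$. Let $\Delta$ have all its coefficients equal to $1-\varepsilon$. The coefficient of $D$ in the descent $s_\beta\cdot\Delta$ is $1-\varepsilon+(1-2\varepsilon)r$, which exceeds $1$ for small $\varepsilon>0$.
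\end{proof}

\subsection{Thresholds of singular metrics}

From now on $X$ is projective, $(X,\Delta)$ is a $B$-stable klt pair, and $\pi\colon Y\to X$ is a projective toroidal resolution. A singular hermitian metric $h$ on $L$ has \emph{non-negative curvature} if its local potentials $-\log|s|_h^2$ are plurisubharmonic and not identically $-\infty$. Write $\pi^*h=e^{-\psi}h_0$, with $h_0$ a smooth metric on $\pi^*L$.

\begin{defn}
The \emph{log canonical threshold} of $h$ with respect to $(X,\Delta)$ is
\[
\lct(X,\Delta;h)=\sup\{c\geq0\ ;\ e^{-c\psi}F_{\Delta_Y}\in L^1(Y)\}.
\]
\end{defn}

For a divisorial valuation $v=\ord_D$, let $v(h)$ be the generic Lelong number along $D$ of the pull-back of $\psi$. We normalize it so that $\log|f|^2$ has Lelong number $v(f)$. Let $\fb_m\subset\cO_Y$ be the multiplier ideal of $m\psi$, consisting of the germs $f$ such that $|f|^2e^{-m\psi}$ is locally integrable. It is coherent, hence algebraic. If $g=(g_1,\dots,g_r)$ are local generators, Demailly's approximation theorem \cite[Theorem 4.2]{DK01} shows that locally $e^{m\psi}=O(|g|^2)$. This bound and the integrability of $|g|^2e^{-m\psi}$ give the usual inequalities
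\begin{equation}\label{dem}
v(h)-\frac{A_Y(v)}{m}\leq\frac{v(\fb_m)}{m}\leq v(h).
\end{equation}
Moreover $(Y,(1+\varepsilon)\Delta_Y)$ is klt for small $\varepsilon>0$, so there is a constant $C\geq1$ with
\begin{equation}\label{compare}
A_Y\leq C\,A_{X,\Delta}.
\end{equation}

The next lemma is a form of the valuative criterion of integrability \cite{DK01,BFJ08}. We include a proof because $\Delta_Y$ need not be effective.

\begin{lem}\label{valu}
For any singular metric $h$ with non-negative curvature,
\[
\lct(X,\Delta;h)=\lim_{m\to\infty}m\lct(Y,\Delta_Y;\fb_m)=\inf_v\frac{A_{X,\Delta}(v)}{v(h)},
\]
where $v$ runs over all divisorial valuations.
\end{lem}

\begin{proof}
The inverse of $m\lct(Y,\Delta_Y;\fb_m)$ is $r_m=\sup_v v(\fb_m)/(mA_{X,\Delta}(v))$. By \eqref{dem} and \eqref{compare}, $r_m$ tends to $\sup_v v(h)/A_{X,\Delta}(v)$. This is the second equality.

The bound $e^{m\psi}=O(|g|^2)$ gives $1/\lct(X,\Delta;h)\geq r_m$. Conversely, let $1/c>r_m+C/m$, and put $p=m/(m-c)$. For all $v$,
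\[
\frac{A_Y(v)}{p}-v(\Delta_Y)-\frac cm v(\fb_m)=A_{X,\Delta}(v)-\frac cmA_Y(v)-\frac cmv(\fb_m)>0 .
\]
So $|g|^{-2c/m}F_{\Delta_Y}$ is locally in $L^p$. The function $(|g|^2e^{-m\psi})^{c/m}$ is locally in $L^{m/c}$. By H\"older's inequality their product $e^{-c\psi}F_{\Delta_Y}$ is integrable. Thus $1/\lct(X,\Delta;h)\leq r_m+C/m$, and the first equality follows.
\end{proof}

\subsection{Invariant metrics and Newton bodies}

Suppose now that $h$ is $K$-invariant. The ideals $\fb_m$ are then $K$-stable, hence $G$-stable.

\begin{defn}
The \emph{Newton body} of $h$ is the compact convex set
\[
N(h)=\{\lambda\in P^+\ ;\ v(E_\lambda)\geq v(h)\text{ for all }v\in\cV\}.
\]
\end{defn}

\begin{lem}\label{newton}
For every $v\in\cV$ we have $v(h)=\min_{\lambda\in N(h)}v(E_\lambda)$.
\end{lem}

\begin{proof}
By Siu's uniform global generation theorem \cite[Chapter 6]{Dem12}, there is an ample divisor $H$ on $Y$ such that $\cO_Y(m\pi^*L+H)\otimes\fb_m$ is globally generated for all $m$. We may choose $H$ to be $B$-stable. The global sections of this sheaf form a $G$-module, and $v$ is constant on the non-zero vectors of each simple submodule. So one of these sections is a $B$-eigenvector $s_m$ with $v(s_m)=v(\fb_m)$. It also satisfies $v'(s_m)\geq v'(\fb_m)$ for all $v'\in\cV$.

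Write $\frac1m\dv(s_m)=\pi^*E_{\lambda_m}+\frac1mH$. These divisors are effective, so the sequence $(\lambda_m)$ is bounded and any limit point $\lambda$ lies in $P^+$. By \eqref{dem}, $\lambda\in N(h)$ and $v(E_\lambda)=v(h)$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
Let $\fb\subset\cO_Y$ be a non-zero $G$-stable ideal, and $Y'$ a toroidal resolution of its normalized blow-up. Then $\fb\,\cO_{Y'}=\cO_{Y'}(-E)$ for a $G$-stable divisor $E$. Since $d_\beta(E)=0$, the descendants of $\Delta_{Y'}+cE$ are the divisors $\Gamma_{Y'}+cE$, where $\Gamma$ is a descendant of $\Delta$.

Their coefficients along colors are $<1$, because $(X,\Delta)$ is klt. By \eqref{effect}, their coefficients along $G$-stable divisors are largest for $\Gamma=\Delta^\flat$. By Theorem A(1), the pair $(Y',\Delta_{Y'}+cE)$ is therefore log canonical if and only if
\[
c\,\ord_D(\fb)\leq A_{X,\Delta^\flat}(\ord_D)
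\]
for every $G$-stable prime divisor $D\subset Y'$. Any given element of $\cV$ is a divisor on some such $Y'$. Hence
\[
\lct(Y,\Delta_Y;\fb)=\inf_{v\in\cV}\frac{A_{X,\Delta^\flat}(v)}{v(\fb)} .
\]

We apply this to $\fb_m$. The pair $(X,\Delta^\flat)$ is klt by Theorem A(1), so it also satisfies an inequality \eqref{compare}. By \eqref{dem}, the ratio $v(\fb_m)/(mA_{X,\Delta^\flat}(v))$ converges uniformly in $v$ to $v(h)/A_{X,\Delta^\flat}(v)$. Lemma~\ref{valu} now gives
\[
\lct(X,\Delta;h)=\inf_{v\in\cV}\frac{A_{X,\Delta^\flat}(v)}{v(h)},
\]
and Lemma~\ref{newton} finishes the proof.
\end{proof}

\begin{rem}
Let $X$ be a smooth Fano group compactification, $L$ ample and $\Delta=0$. Let $P,Q,H$ be the polytopes of \cite[Theorem A]{Del17}, let $N'$ be the Newton body defined there, and denote support functions by $\eta$. The elements $v_x$ of $\cV$ correspond to the primitive dominant coweights $x$, and
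\[
A_X(v_x)=\eta_Q(x)-\eta_H(x),\qquad v_x(h)=\eta_P(x)-\tfrac12\eta_{N'}(x).
\]
The inequalities $c\,v_x(h)\leq A_X(v_x)$ say that $2H+2cP\subset c\overline{N'}+2Q$, which gives Delcroix's formula.
\end{rem}

\section{Alpha invariants}

We now minimize the threshold over all metrics, compare the result with the equivariant invariant, and compute some examples.

\subsection{General formula}

\begin{defn}
The \emph{alpha invariant} $\alpha(X,\Delta;L)$ is the infimum of $\lct(X,\Delta;h)$ over all singular metrics $h$ on $L$ with non-negative curvature. Restricting to $K$-invariant metrics defines $\alpha_K(X,\Delta;L)$. We omit $\Delta$ when it is zero.
\end{defn}

Recall that $\tau_D=\max_{\lambda\in P^+}\ord_D(E_\lambda)$. It is positive when $L$ is big.

\begin{thm}\label{alphapair}
Let $X$ be a projective spherical variety, $\Delta$ an effective $B$-stable $\Q$-divisor such that $(X,\Delta)$ is klt, and $L$ a big line bundle. Then
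\begin{equation}\label{gen}
\alpha(X,\Delta;L)=\min_{\theta\in\Theta(X)}\ \frac{\theta(\Delta)}{\max_{\lambda\in P^+}\ell_\theta(E_\lambda)} .
\end{equation}
If none of the colors $D_\beta^\pm$, $\beta\in S_2$, is a component of $\Delta$, then
\begin{equation}\label{simple}
\alpha(X,\Delta;L)=\min_{D\in\cB(X)}\frac{1-\Delta_D}{\tau_D}.
\end{equation}
\end{thm}

\begin{proof}
Let $c$ be the right-hand side of \eqref{gen}. By Corollary~\ref{lctdiv}, it is the minimum of $\lct(X,\Delta;E_\lambda)$ over $P^+$, and it is attained at a vertex $\lambda$. This vertex is rational, so $E_\lambda=\frac1m\dv s$ for a section $s$ of some $mL$. The metric with potentials $\frac1m\log|s|^2$ has threshold $c$. Hence $\alpha(X,\Delta;L)\leq c$.

For the converse we use the usual degeneration argument. Let $E\in|mL|$. By Borel's fixed point theorem, the closure of the $B$-orbit of $E$ in $|mL|$ contains a divisor $mE_\lambda$. The function $\lct(X,\Delta;\cdot)$ is constant on this orbit. It is lower semicontinuous on $|mL|$ for the Zariski topology, as holds for any effective klt pair \cite{Amb16}. So $\lct(X,\Delta;E/m)\geq c$, that is,
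\[
c\,v(E)/m\leq A_{X,\Delta}(v)\quad\text{for every divisorial valuation }v .
\]

Let $h$ be any metric with non-negative curvature, and let $v=\ord_D$ with $D$ a prime divisor on a projective resolution $\varphi\colon X'\to X$. By Siu's decomposition of the curvature current, $\varphi^*L-v(h)D$ is pseudo-effective. Since $L$ is big, $\varphi^*L-tD$ is big for every rational $t$ with $0\leq t<v(h)$. So there are $m$ and $E\in|mL|$ with $v(E)\geq mt$. It follows that $c\,v(h)\leq A_{X,\Delta}(v)$. By Lemma~\ref{valu}, $\lct(X,\Delta;h)\geq c$. This proves \eqref{gen}.

Now assume that $\Delta$ contains no $D_\beta^\pm$, and let $c_0$ be the right-hand side of \eqref{simple}. Clearly $c\leq c_0$. By definition of $c_0$, all members of the family
\[
\mathcal C=\{\Delta+c_0E_\lambda\ ;\ \lambda\in P^+\}
\]
have coefficients $\leq1$. We claim that $\mathcal C$ is stable under descents. Let $\Gamma=\Delta+c_0E_\lambda\in\mathcal C$ and $\beta\in S_2$ with $d_\beta(\Gamma)>1$. Then
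\[
s_\beta\cdot\Gamma=\Delta+c_0E_{\lambda'},\qquad\lambda'=\lambda-\frac{d_\beta(\Gamma)-1}{c_0}\,\beta .
\]
By \eqref{effect} and the assumption on $\Delta$, the coefficient of $c_0E_{\lambda'}$ along $D_\beta^\pm$ is $1-\Gamma_{D_\beta^\mp}\geq0$. Its other coefficients are at least those of $c_0E_\lambda$. So $\lambda'\in P^+$, which proves the claim.

By Theorem A(1), the pair $(X,\Gamma)$ is log canonical for every $\Gamma\in\mathcal C$. Hence $c\geq c_0$.
\end{proof}

If $X$ is $\Q$-Gorenstein, then $(X,0)$ is klt by Theorem A(1). So Theorem B is the case $\Delta=0$ of \eqref{simple}.

\begin{rem}\label{sharp}
The assumption on $\Delta$ in \eqref{simple} cannot be dropped. Take for $X=\PP^2$ the projectivization of Example~\ref{sym} with $n=2$, so that $D_2$ is a conic and $D_1$ a tangent line. For $L=\cO(1)$ and $\Delta=\frac23(D_1+D_2)$, formula \eqref{gen} gives $1/6$, while the right-hand side of \eqref{simple} is $1/3$.

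Sphericity cannot be relaxed to complexity one either. The Mukai--Umemura threefold has an open $\mathrm{PGL}_2$-orbit, and $-K_X$ generates its Picard group. So every effective anticanonical $\Q$-divisor has coefficients $\leq1$. Yet $\alpha(X,-K_X)\leq\alpha_K(X,-K_X)=5/6$ by \cite{Don08}.
\end{rem}

\subsection{Comparison with the equivariant invariant}

\begin{cor}\label{compK}
In the setting of Theorem B,
\[
\alpha(X,L)=\min\Bigl\{\alpha_K(X,L),\ \min_{D\text{ color}}\frac1{\tau_D}\Bigr\}.
\]
If $X$ is a compactification of a reductive group with simple roots $\beta_i$, this reads
\[
\alpha(X,L)=\min\Bigl\{\alpha_K(X,L),\ \min_i\frac{1}{\max_{\lambda\in P^+}\langle\lambda,\beta_i^\vee\rangle}\Bigr\}.
\]
\end{cor}

\begin{proof}
Let $D$ be $G$-stable, and choose a section $s$ of some $mL$ with $\ord_D(s)=m\tau_D$. The potentials $\frac1m\log\int_K|k\cdot s|^2dk$ define a $K$-invariant metric $h$ with non-negative curvature, and $\ord_D(h)=\tau_D$. So $\alpha\leq\alpha_K\leq1/\tau_D$, and the first formula follows from Theorem B. In the group case, \eqref{weight} and Example~\ref{group} give $\ord_{D_i}(E_\lambda)=\langle\lambda,\beta_i^\vee\rangle$.
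\end{proof}

For a smooth Fano group compactification and $L$ ample, $\alpha_K(X,L)$ is the number computed in \cite[Theorem B]{Del17}.

\subsection{Examples}

Let $X$ be the wonderful compactification of an adjoint semisimple group. Ample line bundles $L_\kappa$ correspond to regular dominant weights $\kappa=\sum\kappa_i\beta_i$. For $\lambda=\sum\lambda_i\beta_i$ we have
\[
E_\lambda=\sum_i\langle\lambda,\beta_i^\vee\rangle D_i+\sum_i(\kappa_i-\lambda_i)X_i,
\]
where the $X_i$ are the boundary divisors \cite[Section 6.1]{BK05}. Let $c_i$ be the $i$-th diagonal entry of the inverse Cartan matrix.

\begin{cor}\label{wonder}
We have $\displaystyle\alpha(X,L_\kappa)=\min_i\frac{\min(1,c_i)}{\kappa_i}$.
\end{cor}

\begin{proof}
The inverse Cartan matrix has non-negative entries. So on $P^+$ we have $0\leq c_i\langle\lambda,\beta_i^\vee\rangle\leq\lambda_i\leq\kappa_i$. Hence $\tau_{X_i}=\kappa_i$, attained at $\lambda=0$, and $\tau_{D_i}\leq\kappa_i/c_i$. Equality is attained at $(\kappa_i/c_i)\varpi_i$, where $\varpi_i$ is the $i$-th fundamental weight. This dominant weight lies in $P^+$, because it is the barycenter of the orbit of $\kappa$ under the stabilizer of $\varpi_i$ in the Weyl group. Now apply Theorem B.
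\end{proof}

In type $A_n$ we have $c_i=i(n+1-i)/(n+1)$, which is less than $1$ only for $i=1$ and $i=n$. The anticanonical bundle has $\kappa_i=1+i(n+1-i)$.

\begin{cor}
For the wonderful compactification $X$ of $\mathrm{PGL}_{n+1}(\CC)$,
\[
\alpha(X,-K_X)=\min\Bigl\{\frac{n}{(n+1)^2},\ \frac{1}{1+\lfloor(n+1)^2/4\rfloor}\Bigr\}.
\]
\end{cor}

The second term is the equivariant invariant found in \cite{Del17}. The two invariants agree for $n\geq4$. For $n=1,2,3$ the ordinary invariant is $\frac14,\frac29,\frac3{16}$, and the equivariant one is $\frac12,\frac13,\frac15$.

Finally, let $X$ be the variety of complete quadrics in $\PP^n$, for which every simple root is double. Its colors $D_i$ and boundary divisors $X_i$, $1\leq i\leq n$, satisfy
\[
\dv(2\beta_i)=2D_i-D_{i-1}-D_{i+1}-X_i\qquad(D_0=D_{n+1}=0).
\]
These are the same relations as on the wonderful compactification of $\mathrm{PGL}_{n+1}(\CC)$, so the proof of Corollary~\ref{wonder} applies unchanged. Here $-K_X=\sum D_i+\sum X_i$ corresponds to $\kappa_i=1+i(n+1-i)/2$.

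\begin{cor}
For the variety $X$ of complete quadrics in $\PP^n$,
\[
\alpha(X,-K_X)=\min\Bigl\{\frac{2n}{(n+1)(n+2)},\ \frac{2}{2+\lfloor(n+1)^2/4\rfloor}\Bigr\}.
\]
\end{cor}

\end{document}
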